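# Exact efficiency under local differential privacy, at every privacy level and with nuisance parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest asymptotic variance with which a scalar parameter of a smooth parametric model can be estimated under $\varepsilon$-local differential privacy (LDP). The result holds for every $\varepsilon$, with any number of nuisance parameters, and against fully interactive protocols. The optimal mechanism quantizes a least favourable score and applies randomized response, using a mixture of at most $d$ quantizers in a $d$-parameter model. For the Gaussian mean we find an optimal mechanism for every $\varepsilon$, answering a question of Kalinin and Steinberger. For $\varepsilon\le\log 2$ we also obtain closed forms for the mean of an arbitrary bounded distribution and for the best unbiased randomizer of a bounded number.

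## 1. The problem and previous results

A channel $Q$ is $\varepsilon$-LDP if $Q(A\mid x)\le e^\varepsilon Q(A\mid x')$ for all $A,x,x'$. If $X\sim P$ has score $S=S(X)$ and $Z\sim Q(\cdot\mid X)$, the Fisher information in $Z$ is
$$I(Q,S)=\mathbb E\big[\mathbb E[S\mid Z]^2\big].$$
What is the private analogue of the Cramér–Rao bound, and which mechanism attains it? The best previous results are as follows.

- **One parameter.** Steinberger [1] proved that the optimal variance among sequentially interactive protocols is $1/\sup_Q I(Q,S)$. He approximated the supremum by the exponential-size linear program of [2]. Amorino and Gloter [3, 4] proved that a maximizer exists, gave bounds that match as $\varepsilon\to0$, and built mechanisms that recover the non-private information as $\varepsilon\to\infty$. They leave the form of the maximizer open. Nam and Lee [5] optimized over one-bit channels only.
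- **Gaussian mean.** Kalinin and Steinberger [6] proved that randomized response on the sign is optimal for $\varepsilon\le1.04$. They write: "Identifying exact bounds or closed form expressions of optimal mechanisms for larger $\epsilon$ remains an open question."
- **Nuisance parameters.** Duchi and Ruan [7] characterized the local minimax risk up to constant factors. Exact efficiency results apply to a mechanism fixed in advance [1, 8].
- **Bounded numbers.** Baek, Kim and Chung [9] bracket the least worst-case variance of an unbiased randomizer on $[-1,1]$ numerically.

Our starting point is the *sort–partition–randomize* (SPR) principle of Ghazi, Nasser, Calmon and Issa [10]. For binary testing on a finite alphabet, they show that it is optimal to cut the likelihood-ratio order into intervals and apply randomized response to the interval label. Their proof decomposes a channel into layers, each of which is such a mechanism.

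On a finite alphabet, Theorem 1(a) below follows from their theorem for the $\chi^2$-divergence. We give a short new version of the layer argument that works on any sample space. To our knowledge, this extension and the remaining results are new.

## 2. Results

Throughout, $\varepsilon>0$ and
$$b=\frac1{e^\varepsilon-1},\qquad R(u)=\sqrt{(b+u)(b+1-u)}\quad(0\le u\le1).$$
Let $S$ be integrable with $\mathbb ES=0$. For a list $y\in\mathbb R^k$, the mechanism $\mathrm{SPR}(S,y)$ finds the index $j(x)$ of an entry nearest to $S(x)$. It then reports $y_j$ with probability
$$\frac{b+\mathbf 1\{j=j(x)\}}{1+kb}.$$
This is $k$-ary randomized response, so it is $\varepsilon$-LDP. Define
$$\Gamma_S(y)=\mathbb E\max_j\,(2y_jS-y_j^2)-b|y|^2,\qquad G_k=\max_{y\in\mathbb R^k}\Gamma_S(y),\qquad \mathcal I(S)=\max_{k\ge1}\frac{G_k}{1+kb}.$$
A list attaining $\mathcal I(S)$ is called *optimal*. When $S\in L^2$,
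$$\Gamma_S(y)=\mathbb ES^2-\mathbb E\operatorname{dist}(S,y)^2-b|y|^2.$$
So computing $G_k$ is one-dimensional $k$-means with a ridge penalty.

**Theorem 1 (maximal information).** Let $S\neq0$, on any sample space.

(a) We have $\sup_Q I(Q,S)=\mathcal I(S)$. The supremum is attained by $\mathrm{SPR}(S,y)$ for any optimal list $y$, and such a list has at most $(e^\varepsilon+1)^2$ entries.

(b) If $\varepsilon\le\log2$, then $k=2$ is optimal for every $S$, and
$$\mathcal I(S)=\max_t\frac{\mathbb E[S;S>t]^2}{R(P(S\le t))^2}.$$
For each $\varepsilon>\log 2$ there is an $S$ for which $k=2$ is not optimal.

**Models.** Let $\Theta\subset\mathbb R^d$ be open. Assume that the density map $\theta\mapsto p_\theta\in L^1(\mu)$ is injective and continuously differentiable, with linearly independent partial derivatives at each $\theta$. This includes all identifiable models that are continuously differentiable in quadratic mean with nonsingular Fisher information.

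Since densities are nonnegative, $\dot p_\theta=0$ almost everywhere on $\{p_\theta=0\}$. Hence $\dot p_\theta=s_\theta p_\theta$ for an integrable, centred score $s_\theta$. The target is a $C^1$ function $\psi:\Theta\to\mathbb R$ with $\nabla\psi\ne0$.

**Protocols.** There are $n$ users with i.i.d. data. An *$\varepsilon$-LDP protocol* produces a transcript $Z$ whose law given the data has the form
$$\prod_{i=1}^n q_i(z,x_i)\,\nu(dz),\qquad 0<q_i(z,x)\le e^\varepsilon q_i(z,x'),\tag{1}$$
with $q_i$ jointly measurable. This is the usual product form of interactive protocols [11, 12]: $q_i$ collects the factors for the messages of user $i$, who may speak many times.

**Theorem 2 (exact efficiency bound).** Define, with $\mathcal I$ computed under $P_\theta$,
$$V(\theta)=\max_{h\ne0}\frac{(h\cdot\nabla\psi(\theta))^2}{\mathcal I(h\cdot s_\theta)}.$$

(a) With the infimum over all $\varepsilon$-LDP protocols and estimators,
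$$\lim_{M\to\infty}\liminf_{n\to\infty}\ \inf\sup_{|\theta'-\theta|\le M/\sqrt n}n\,\mathbb E_{\theta'}(\hat\psi-\psi(\theta'))^2\ge V(\theta).$$

(b) For every compact $K\subset\Theta$ there is a two-round protocol with $n\,\mathbb E_\theta(\hat\psi-\psi(\theta))^2\to V(\theta)$ uniformly on $K$. Each user speaks once. All but $o(n)$ users apply the same mixture of at most $d$ SPR mechanisms, which can be taken binary if $\varepsilon\le\log2$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

**Theorem 3 (Gaussian mean).** In the model $N(\theta,1)$, where $S=X-\theta$, the following hold.

(a) For each $k$, the system
$$y_j=\frac{\varphi(t_{j-1})-\varphi(t_j)}{b+\Phi(t_j)-\Phi(t_{j-1})},\qquad t_j=\frac{y_j+y_{j+1}}2,\quad t_0=-\infty,\quad t_k=\infty\tag{2}$$
has exactly one strictly increasing solution $y^{(k)}$. It is symmetric about $0$, and $\mathrm{SPR}(S,y^{(k)})$ has information
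$$I_k=\frac{G_k}{1+kb}=\frac1{1+kb}\sum_{j=1}^k\frac{(\varphi(t_{j-1})-\varphi(t_j))^2}{b+\Phi(t_j)-\Phi(t_{j-1})}.$$

(b) For each $k\ge2$, the equation $I_k=I_{k+1}$ has a unique root $\varepsilon_k>0$. With $\varepsilon_1=0$, the sequence $(\varepsilon_k)$ increases strictly to infinity. The mechanism $\mathrm{SPR}(S,y^{(k)})$ is optimal among all $\varepsilon$-LDP channels if and only if $\varepsilon_{k-1}\le\varepsilon\le\varepsilon_k$.

(c) As $\varepsilon\to\infty$, the optimal $k$ has order $e^{\varepsilon/3}$, and
$$1-\mathcal I(S)\sim\kappa\, e^{-2\varepsilon/3},\qquad \kappa=\frac32\int_{\mathbb R}\Big(\frac{\varphi(x)}6\Big)^{1/3}(1+x^2)^{2/3}\,dx.$$

Numerically, $\varepsilon_2\approx2.01$, $\varepsilon_3\approx3.14$ and $\kappa\approx6.1$. Thus the sign mechanism is optimal exactly up to $\varepsilon_2\approx2.01$. At $\varepsilon=3$ the optimal thresholds are about $\pm0.484$, giving information $0.594$ against $0.522$ for the sign. These approximations are not used in the proofs.

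**Theorem 4 (bounded data).** Let $\varepsilon\le\log2$. For a law $P$ on $[0,1]$ with distribution function $F$, put
$$W(P)=\Big(\int_0^1R(F(t))\,dt\Big)^2=\bigg(\int_0^1\sqrt{F(t)(1-F(t))+\frac{e^\varepsilon}{(e^\varepsilon-1)^2}}\;dt\bigg)^2.$$

(a) A two-round protocol estimates the mean with $n\cdot\mathrm{MSE}\to W(P)$, uniformly in $P$.

(b) On every total-variation neighbourhood of $P$, the minimax MSE over $\varepsilon$-LDP protocols is at least $(W(P)-o(1))/n$.

(c) Among $\varepsilon$-LDP channels on $[-1,1]$ with $\mathbb E[Y\mid x]=x$,
$$\min\ \sup_x\operatorname{Var}(Y\mid x)=\frac{\coth c}{c}-1,\qquad c=\tanh(\varepsilon/2).$$

All results concern scalar targets. We do not determine the optimal mechanism for estimating several parameters simultaneously.

## 3. Proof of Theorem 1

For a measurable partition $A_1,\dots,A_k$, with empty cells allowed, write $p_j=P(A_j)$ and $N_j=\mathbb E[S;A_j]$.

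**Lemma 5.** Let $S\ne0$.

(i) The maximum $G_k$ is attained and equals $\max_A\sum_jN_j^2/(b+p_j)$. If $y$ attains it, then every partition that assigns $S$ to a nearest entry of $y$ satisfies
$$N_j=(b+p_j)\,y_j.\tag{3}$$

(ii) Optimal lists exist, and $\mathcal I(S)>0$. Every optimal list satisfies $k\le(e^\varepsilon+1)^2$ and $|y_j|\le\|S\|_1/b\le(e^\varepsilon+1)\sqrt{\mathcal I(S)}$.

(iii) An optimal list has distinct entries, and the entry nearest to $S$ is almost surely unique.

*Proof.* (i) The function $\Gamma_S$ is continuous and at most $2|y|\|S\|_1-b|y|^2$, so it attains its maximum. Also
$$\Gamma_S(y)=\max_A\sum_j\big(2y_jN_j-(b+p_j)y_j^2\big),$$
and nearest-entry partitions attain this maximum. Now maximize over $y$ with $A$ fixed.

(ii) By (i), $G_k\le\|S\|_1^2/b$. A two-cell partition has $N_1=-N_2$ and gives
$$\frac{G_2}{1+2b}\ge\frac{N_2^2}{R(p_1)^2}.\tag{4}$$
Splitting by the sign of $S$ and using $R\le b+\frac12$ yields $\mathcal I(S)\ge\|S\|_1^2/(1+2b)^2$. The claims follow from these bounds, (3), and $(1+2b)/b=e^\varepsilon+1$.

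(iii) Deleting a repeated entry does not decrease $\Gamma_S$ and decreases $1+kb$. So the entries are distinct, and we sort them. By (3), $\mathbb E[S-y_j;A_j]=by_j$ however ties are broken. Moving an atom of $S$ at $(y_j+y_{j+1})/2$ from $A_j$ to $A_{j+1}$ would change the left side. Hence there is no such atom. ∎

**Attainment in (a).** Let $Y$ be the output of $\mathrm{SPR}(S,y)$ for an optimal $y$. Then $P(Y=y_j)=(b+p_j)/(1+kb)$ and $\mathbb E[S;Y=y_j]=N_j/(1+kb)$. By (3),
$$\mathbb E[S\mid Y]=Y,\qquad \mathbb EY=0,\qquad \mathbb EY^2=\mathbb E[YS]=\mathcal I(S).\tag{5}$$

**Upper bound in (a).** The quantity $I(Q,S)$ is the supremum of $\mathbb E[2ST-T^2]$ over finitely-valued statistics $T=T(Z)$. Fix such a $T$. It is itself the output of an $\varepsilon$-LDP channel.

Let $v_1<\dots<v_r$ be its values of positive probability, and let $m_j=\inf_xP(T=v_j\mid x)>0$. Privacy gives
$$P(T=v_j\mid x)=m_j\big(1+u_j(x)/b\big),\qquad 0\le u_j(x)\le1.$$
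Summing over $j$ shows that $a=\sum_jm_ju_j(x)$ does not depend on $x$. If $a=0$, then $T$ is independent of $X$ and $\mathbb E[2ST-T^2]\le0$.

Suppose $a>0$. Put $L=\sum_jm_j/a\ge1$, so that $a=b/(1+Lb)$. Cut $[0,L)$ into consecutive half-open intervals of lengths $m_j/a$. On the $j$th interval set $g=v_j$ and $u_x=u_j(x)$. Then $g$ is nondecreasing and $\int_0^Lu_x=1$. With $f_x=2S(x)g-g^2$,
$$\mathbb E[2ST-T^2\mid X=x]=\frac{b\int_0^Lf_x+\int_0^Lf_xu_x}{1+Lb}.\tag{6}$$

The superlevel sets of the step function $f_x$ are nested intervals. So there are a half-open interval $\Omega\subset[0,L)$ of length one and a level $\lambda$ such that $f_x\ge\lambda$ on $\Omega$ and $f_x\le\lambda$ elsewhere. Consequently
$$\int f_x\,(u_x-\mathbf 1_\Omega)=\int(f_x-\lambda)(u_x-\mathbf 1_\Omega)\le0.$$

We now define the layers. For $\rho\in[0,1)$, let $y^\rho$ list the values of $g$ on $(\rho+\mathbb Z)\cap[0,L)$, and let $k_\rho$ be its length. These lists do not depend on $x$, and $\int_0^1k_\rho\,d\rho=L$. Each set $\rho+\mathbb Z$ meets $\Omega$ exactly once, so
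$$\int f_xu_x\le\int_\Omega f_x\le\int_0^1\max_j\big(2S(x)y_j^\rho-(y_j^\rho)^2\big)\,d\rho.$$
Take expectations in (6) and use $\mathbb ES=0$:
$$\mathbb E[2ST-T^2]\le\frac{\int_0^1\Gamma_S(y^\rho)\,d\rho}{1+Lb}\le\mathcal I(S)\,\frac{\int_0^1(1+k_\rho b)\,d\rho}{1+Lb}=\mathcal I(S).$$

**Proof of (b).** Here $b\ge1$. Let $\beta$ be the supremum over $t$ in the statement. By (4), $\beta\le G_2/(1+2b)$, so it suffices to prove $\mathcal I(S)\le\beta$.

Take a sorted optimal list. Its length $k$ is at least $2$ because $G_1=0$. Let $t_j$ be its midpoints. For $0<j<k$ put
$$F_j=P(S\le t_j),\qquad M_j=\mathbb E[S;S>t_j],\qquad R_j=R(F_j),$$
and set $R_0=R_k=0$. We claim that
$$\sum_{j=1}^k\frac{(R_{j-1}-R_j)^2}{b+p_j}\le1+kb.\tag{7}$$

The first and last terms add up to $(b+1-F_1)+(b+F_{k-1})=1+2b+\sum_{1<j<k}p_j$. The graph of $R$ is a circular arc, shorter than a semicircle, whose endpoints are at distance $1$. Every chord therefore has length at most $1\le b$. So for $1<j<k$ we have $(R_{j-1}-R_j)^2+p_j^2\le b^2$, and the $j$th term is at most $b-p_j$. This proves (7).

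By (3), $G_k=\sum_jy_jN_j=\sum_j(b+p_j)y_j^2$. Summation by parts, the bound $M_j\le\sqrt\beta R_j$, Cauchy–Schwarz and (7) give
$$G_k=\sum_{j<k}(y_{j+1}-y_j)M_j\le\sqrt\beta\sum_{j=1}^k y_j(R_{j-1}-R_j)\le\sqrt{\beta\,G_k(1+kb)}.$$
Hence $\mathcal I(S)\le\beta$. The midpoint of an optimal two-entry list attains $\beta$.

For sharpness, let $b<1$. Let $S=\pm1$ with probability $\eta$ each and $S=0$ otherwise. The best two-cell value is $\eta^2/((b+\eta)(b+1-\eta))$. Three cells give $2\eta^2/((b+\eta)(1+3b))$, which is larger when $0<\eta<(1-b)/2$. ∎

## 4. Proof of Theorem 2

Write $\Lambda(\theta,h)=\mathcal I(h\cdot s_\theta)$. It is the maximum over $(k,y)$ of
$$\Lambda_y(\theta,h)=\frac{\int\max_j\,(2y_j\,h\cdot\dot p_\theta-y_j^2p_\theta)\,d\mu-b|y|^2}{1+kb}.$$
By Lemma 5(ii), locally in $(\theta,h)$ this maximum may be restricted to a fixed compact set of lists. Hence $\Lambda$ is jointly continuous. It is also convex and homogeneous of degree two in $h$, and positive for $h\ne0$. It follows that $V$ is finite, positive and continuous.

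### 4.1 Lower bound

In (1), normalize $q_i(z,x_0)=1$ at a fixed point $x_0$, so that $e^{-\varepsilon}\le q_i\le e^\varepsilon$. The transcript has density $\prod_i\int q_i(z,x)p_\theta(x)\,\mu(dx)$, which is positive and $C^1$ in $\theta$. Its score in direction $h$ is $\sum_i\mathbb E[S_i\mid Z]$, where $S_i=h\cdot s_\theta(X_i)$.

By (1), the $X_i$ are independent given $Z$. So for $i\neq j$,
$$\mathbb E\big[\mathbb E[S_i\mid Z]\,\mathbb E[S_j\mid Z]\big]=\mathbb E[S_iS_j]=0.$$
The channel from $X_i$ to $Z$, with the other data integrated out, is $\varepsilon$-LDP. By Theorem 1, the transcript has information at most $n\Lambda(\theta,h)$ in direction $h$. This tensorization argument is in the spirit of [11, 12].

The van Trees inequality [13] applies to a smooth one-parameter family with information $I(t)$ and a $C^1$ prior density $w$ that vanishes at the ends of its interval. It states that
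$$\int\mathbb E_t(\hat g-g(t))^2w(t)\,dt\ge\frac{(\int g'w)^2}{\int Iw+\int (w')^2/w}.$$
Take $|h|=1$, $g(t)=\psi(\theta+th)$, $\delta=M/\sqrt n$, and $w(t)=\delta^{-1}\cos^2(\pi t/2\delta)$ on $[-\delta,\delta]$. Then $\int(w')^2/w=\pi^2n/M^2$. By continuity, the lower limit in (a) is at least
$$\frac{(h\cdot\nabla\psi(\theta))^2}{\Lambda(\theta,h)+\pi^2/M^2}.$$
Let $M\to\infty$ and maximize over $h$.

### 4.2 An efficient private influence function

A mechanism that is optimal for one direction $h$ may confound $\psi$ with the nuisance parameters. The next lemma shows that mixing removes this confounding at no cost. It is a private counterpart of Stein's least favourable submodel [14] and of Elfving's theorem on optimal designs [15].

**Lemma 6.** For each $\theta$ there is a mixture of at most $d$ SPR mechanisms whose output $Y$ satisfies
$$\mathbb E_\theta Y=0,\quad \mathbb E_\theta[Ys_\theta]=\nabla\psi(\theta),\quad \mathbb E_\theta Y^2=V(\theta),\quad |Y|\le(e^\varepsilon+1)\sqrt{V(\theta)}.$$
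If $\varepsilon\le\log2$, the components can be taken binary.

*Proof.* Drop $\theta$ from the notation and put $v=\nabla\psi$. Let $h_*$ maximize $2v\cdot h-\Lambda(h)$. Then $2v\in\partial\Lambda(h_*)$, and homogeneity gives $\Lambda(h_*)=v\cdot h_*=V$. Put $S=h_*\cdot s$.

We use the following standard rule [16, Theorem D.4.4.2]. For a jointly continuous family of finite convex functions with compact index set, the subdifferential of the maximum is the convex hull of the subdifferentials of the active members. Here the active members are the functions $\Lambda_y$ with $y$ optimal for $S$.

By Lemma 5(iii) and dominated convergence, each active $\Lambda_y$ is differentiable at $h_*$. Its gradient is
$$\frac{2\,\mathbb E[y_{j(X)}\,s]}{1+kb}=2\,\mathbb E[Y_y\,s],$$
where $Y_y$ is the output of $\mathrm{SPR}(S,y)$. The equality uses $\mathbb Es=0$. So $v$ is a convex combination of the vectors $\mathbb E[Y_ys]$.

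By (5), these vectors lie in the affine hyperplane $\{w:h_*\cdot w=V\}$. By Carathéodory's theorem, $d$ of them suffice. Mix the corresponding mechanisms with these weights. The remaining properties follow from (5) and Lemma 5(ii).

If $\varepsilon\le\log 2$, Theorem 1(b) lets us run the same argument with two-entry lists only. ∎

### 4.3 The protocol

We use a pilot round, as in [1, 6], followed by a one-step correction.

**Pilot round.** We first construct a bounded $f:\mathcal X\to\mathbb R^r$ such that
$$|\theta-\theta'|\le|\mathbb E_\theta f-\mathbb E_{\theta'}f|\qquad(\theta,\theta'\in K).\tag{8}$$
At each $\theta$, linear independence gives a bounded $\mathbb R^d$-valued function whose mean has identity Jacobian at $\theta$. Twice this function satisfies (8) on a ball around $\theta$. Finitely many such balls cover $K$, and so handle all pairs at distance less than some $\rho>0$.

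The remaining pairs form a compact set. By injectivity, each has a neighbourhood on which some indicator function separates the two means by a positive margin. Stacking finitely many of these functions with the previous ones and rescaling gives (8).

The first $m$ users release $f(X_i)$ plus Laplace noise calibrated for $\varepsilon$-LDP. Let $\bar f$ be the average release. Let $\vartheta$ minimize $|\mathbb E_\vartheta f-\bar f|$ over a finite $m^{-1/2}$-net of $K$. By (8),
$$\Delta:=|\vartheta-\theta|\le2|\bar f-\mathbb E_\theta f|+O(m^{-1/2}).$$
Therefore $\sup_{\theta\in K}\mathbb E_\theta\Delta^4=O(m^{-2})$.

**Second round.** The other users apply the mechanism of Lemma 6 at $\vartheta$. The estimator is $\hat\psi=\psi(\vartheta)+\bar Y$, where $\bar Y$ is the average of their reports. The reports are bounded by a constant $B$ that does not depend on $\vartheta\in K$.

By Lemma 6, the absolute bias given $\vartheta$ is at most
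$$|\psi(\theta)-\psi(\vartheta)-\nabla\psi(\vartheta)\cdot(\theta-\vartheta)|+B\,\|p_\theta-p_\vartheta-(\theta-\vartheta)\cdot\dot p_\vartheta\|_1\le\Delta\,\omega(\Delta).$$
Here $\omega$ is bounded and $\omega(t)\to0$ as $t\to0$, by uniform differentiability on $K$. Cauchy–Schwarz gives
$$\eta_m:=m\sup_{\theta\in K}\mathbb E_\theta[\Delta^2\omega(\Delta)^2]\to0.$$

Choose $m=\lceil n\delta_n\rceil$ with $\delta_n=\max\{n^{-1/2},\,\sup_{l\ge\sqrt n}\sqrt{\eta_l}\}$. Then $m\to\infty$ and $m/n\to0$. Also, $n$ times the mean squared conditional bias is at most $n\eta_m/m\le\delta_n\to0$.

The conditional variance of one report is $V(\vartheta)+O(B^2\|p_\theta-p_\vartheta\|_1)$. Its expectation tends to $V(\theta)$ uniformly on $K$. This proves (b). ∎

## 5. Proof of Theorem 3

Now $S\sim N(0,1)$ and $\Gamma(y)=1-\mathbb E\operatorname{dist}(S,y)^2-b|y|^2$. Write $\mathcal I=\mathcal I(S)$.

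### 5.1 Existence and uniqueness

A maximizer of $\Gamma$ on $\mathbb R^k$ has distinct entries. Otherwise, replace two copies of an entry $v$ by $v\pm\eta$. The penalty grows by $2b\eta^2$. The distortion falls by at least $2\eta\,\mathbb E[|S-v|;A]-\eta^2$, where $A$ is the event that $v$ is a nearest entry. For small $\eta$ this is a strict improvement.

By (3), the sorted maximizer solves (2). It remains to prove that (2) has only one increasing solution. For $b=0$ these are the Lloyd–Max equations, for which uniqueness is classical [17].

Put $\alpha_j=y_j-t_{j-1}$ and $\beta_j=t_j-y_j$. These are the half-gaps next to $y_j$, with $\alpha_1=\beta_k=\infty$. Equation (2) says that $\int_{-\alpha_j}^{\beta_j}u\,\varphi(y_j+u)\,du=by_j$, or equivalently
$$\int_{-\alpha_j}^{\beta_j}u\,e^{-y_ju-u^2/2}\,du=\frac{b\,y_j}{\varphi(y_j)}.\tag{9}$$
Viewed as a function of three separate variables, the left side decreases in $y_j$, decreases in $\alpha_j$ and increases in $\beta_j$. The right side strictly increases in $y_j$.

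Suppose $y\neq y'$ are two solutions, labelled so that $\max_j(y'_j-y_j)>0$. At a maximizing index, $y_j'>y_j$, $\alpha_j'\ge\alpha_j$ and $\beta_j'\le\beta_j$. Passing from $y$ to $y'$ then lowers the left side of (9) and raises the right side, a contradiction.

Symmetry follows from uniqueness. The information is computed as in (5). This proves (a).

### 5.2 The optimal number of outputs

**Step 1: concavity and interlacing.** We use an uncrossing argument of the kind familiar from Monge path problems [18]. Merge two lists $y,y'$ and sort the result. Let $y^{\rm o}$ and $y^{\rm e}$ consist of its odd- and even-numbered entries.

For any real number, the two nearest entries of the merged list can be chosen consecutive. One then lies in $y^{\rm o}$ and the other in $y^{\rm e}$. The total penalty is unchanged, so
$$\Gamma(y)+\Gamma(y')\le\Gamma(y^{\rm o})+\Gamma(y^{\rm e}).\tag{10}$$
Applied to $y^{(k-1)}$ and $y^{(k+1)}$, this gives
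$$G_{k-1}+G_{k+1}<2G_k.\tag{11}$$
The inequality is strict because equality would force $y^{\rm o}=y^{\rm e}=y^{(k)}$, whereas the merged list has at least $k+1$ distinct values.

Applied to $y^{(k+1)}$ and $y^{(k)}$, (10) and uniqueness force $y^{\rm o}=y^{(k+1)}$ and $y^{\rm e}=y^{(k)}$. So these two lists interlace. Match each negative entry of $y^{(k)}$ with its left neighbour in the merged list, and each other entry with its right neighbour. This matching is injective and does not decrease absolute values. Writing $\sigma_k=|y^{(k)}|^2$, we obtain
$$\sigma_{k+1}\ge\sigma_k.\tag{12}$$

Let $H_k=(1+kb)G_{k+1}-(1+(k+1)b)G_k$, which has the sign of $I_{k+1}-I_k$. By (11),
$$H_k-H_{k-1}=(1+kb)(G_{k+1}-2G_k+G_{k-1})<0.$$
Also $H_1>0$. Thus $k\ge2$ is optimal if and only if $H_{k-1}\ge0\ge H_k$.

**Step 2: $H_k<0$ for $k\ge2$ and $b\ge1/4$.** It suffices to show $I_2>I_3$. We have $I_2=2/(\pi(1+2b)^2)$. By symmetry $y^{(3)}=(-2t,0,2t)$, where $2t=\varphi(t)/(b+\Phi(-t))$. Since $\varphi\le\frac25$, we have $0<t\le\frac45$ and $\Phi(-t)\ge\frac12-\frac25t$. Hence
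$$\frac{I_2}{I_3}=e^{t^2}\cdot\frac{2b+2\Phi(-t)}{1+2b}\cdot\frac{1+3b}{1+2b}\ge\frac76(1+t^2)\Big(1-\frac{8t}{15}\Big).$$
Since $1-8t/15\ge\frac12$, the right side is at least
$$\frac76\Big(1-\frac{8t}{15}+\frac{t^2}2\Big)\ge\frac76\cdot\frac{193}{225}=\frac{1351}{1350}>1.$$

**Step 3: $H_k>0$ for small $b$.** If an interval $J$ of length $\eta$ contains $l$ entries of $y$, then
$$\int_J\operatorname{dist}(x,y)^2dx\ge\frac{\eta^3}{12(l+1)^2}.\tag{13}$$
To see this, add the endpoints of $J$ to the list. A gap of length $\ell$ contributes $\ell^3/12$, and convexity gives (13).

Taking $J=[0,1]$ shows that $I_1,\dots,I_k$ are bounded away from $1$ uniformly in $b$. On the other hand, fixed lists of small distortion show that $\mathcal I\to1$ as $b\to0$. So for small $b$ no index up to $k$ is optimal, and $H_k>0$.

**Step 4: single crossing.** Suppose $H_k(b)=0$ with $k\ge2$. Steps 1 and 2 give $b<1/4$ and
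$$I_k=I_{k+1}=\mathcal I\ge I_2>\frac8{9\pi}>\frac14.$$
By (3) and Cauchy–Schwarz,
$$b\sigma_k=\sum_j\frac{bN_j^2}{(b+p_j)^2}\le\sum_j\frac{N_j^2}{4p_j}\le\frac14.$$

The function $G_k$ is a maximum of affine functions of $b$, with a locally bounded maximizer that is unique up to order. So it is differentiable with $G_k'=-\sigma_k$. Hence $I_k'=-(\sigma_k+kI_k)/(1+kb)$. At our zero, (12) gives
$$(1+kb)(1+(k+1)b)\,(I_k'-I_{k+1}')=(1+kb)(\sigma_{k+1}-\sigma_k)+\mathcal I-b\sigma_k>0.$$
Thus $I_{k+1}-I_k$ has negative derivative in $b$ at each of its zeros. By Steps 2 and 3 it has exactly one zero $b_k$, and is positive exactly for $b<b_k$.

Since $H_{k+1}<H_k$, we have $b_{k+1}<b_k$. Since an optimal $k$ exists for each $b>0$, we have $b_k\to0$. Setting $\varepsilon_k=\log(1+1/b_k)$ and applying Theorem 1 proves (b).

### 5.3 Asymptotics

The definition of $\mathcal I$ can be rewritten as
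$$1-\mathcal I=\min_{k,y}\Big\{\mathbb E\operatorname{dist}(S,y)^2+b\sum_j(y_j^2+\mathcal I)\Big\}.\tag{14}$$
We use the standard high-resolution argument from quantization theory. For $f,w,\eta>0$,
$$\min_{l>0}\Big\{\frac{f\eta^3}{12l^2}+bwl\Big\}=\frac32\,\eta\,(f/6)^{1/3}(bw)^{2/3}.\tag{15}$$
Cut $\mathbb R$ into intervals of length $\eta$.

For the lower bound, let $f$ and $w$ be the infima of $\varphi$ and $x^2+\mathcal I$ on one interval. By (13), that interval contributes to (14) at least the value (15) minus $bw$. Sum over finitely many intervals and let $b\to0$, so that $\mathcal I\to1$. Enlarging the range and letting $\eta\to0$ gives $\liminf b^{-2/3}(1-\mathcal I)\ge\kappa$.

For the upper bound, let $f$ and $w$ be the suprema of $\varphi$ and $x^2+1$. Divide each interval that meets $\{|x|\le2\sqrt{\log(1/b)}\}$ into $\lceil l\rceil$ equal parts, where $l$ minimizes (15). Take the midpoints of all parts as the list. For fixed $\eta$, rounding costs $O(b\log^{3/2}(1/b))$ and the tails cost $O(b)$. Letting $b\to0$ and then $\eta\to0$ gives $\limsup b^{-2/3}(1-\mathcal I)\le\kappa$.

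Finally, by (13) and (14), an optimal $k$ satisfies $kb\,\mathcal I\le1-\mathcal I$ and $\varphi(1)/(12(k+1)^2)\le1-\mathcal I$. So $k$ has order $b^{-1/3}$. Since $b\sim e^{-\varepsilon}$, this proves (c). ∎

## 6. Proof of Theorem 4

**(a)** Given a threshold $t$, let a user report $B_t=1+b$ with probability $(b+\mathbf 1\{X>t\})/(1+2b)$, and $B_t=-b$ otherwise. This report is $\varepsilon$-LDP, with mean $1-F(t)$ and variance $R(F(t))^2$.

In round one, let $r=\lfloor n^{1/4}\rfloor$ and query $r$ users at each threshold $j/r$, $1\le j\le r$. Averaging and clipping gives a step function $\hat F$ with values in $[0,1]$. Since $F$ is monotone, $\sup_P\mathbb E\int(\hat F-F)^2=O(1/r)$.

In round two, each remaining user draws a threshold $T$ from the density $w=R(\hat F)/\int R(\hat F)$, as in Neyman allocation. The user reports
$$\int_0^1(1-\hat F)+\frac{B_T-1+\hat F(T)}{w(T)}.$$
Given $\hat F$, this is unbiased for $\mathbb EX$ and has variance
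$$\int_0^1\frac{R(F)^2+(F-\hat F)^2}{w}-\Big(\int_0^1(F-\hat F)\Big)^2.$$
The function $R$ is Lipschitz and bounded away from zero. So the expectation of this variance tends to $W(P)$ uniformly in $P$. Averaging the reports proves (a).

**(b)** The functional $W$ is continuous in total variation. After mixing in a small uniform component, we may assume that $P$ has full support.

Split $[0,1]$ into the cells $A_1=[0,1/r]$ and $A_j=((j-1)/r,j/r]$ for $2\le j\le r$. Put $R_j=R(F(j/r))$ for $0<j<r$, and $R_0=R_r=0$. Define
$$S_r=\frac{R_{j-1}-R_j}{P(A_j)}\quad\text{on }A_j.$$
Then $\mathbb ES_r=0$ and $\mathbb E[S_r;X>j/r]=R_j$.

The values of $S_r$ are the negated slopes of the polygon through $(0,0)$, the points $(F(j/r),R_j)$, and $(1,0)$. They increase strictly with $j$, because $R$ is positive and strictly concave. Theorem 1(b) therefore gives $\mathcal I(S_r)=1$.

For $t\in A_j$, the number $\mathbb E[S_r;X>t]$ lies between $R_{j-1}$ and $R_j$. Since $R\circ F$ has bounded variation,
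$$\mathbb E[XS_r]=\int_0^1\mathbb E[S_r;X>t]\,dt\longrightarrow\int_0^1R(F(t))\,dt.\tag{16}$$
Apply Theorem 2(a) at $\theta=0$ to the model $(1+\theta S_r)P$, whose bound is $\mathbb E[XS_r]^2$. Then let $r\to\infty$.

**(c), lower bound.** Note that $c=1/(1+2b)$ and $R(u)^2=1/(4c^2)-(u-\frac12)^2$. Parametrize $[-1,1]$ by $x(z)=\sinh z/\sinh c$ for $|z|\le c$.

Let $X$ have distribution function $F(x(z))=\frac12+\frac{\tanh z}{2c}$ for $-c\le z<c$. This law has an atom of mass $\frac12(1-\frac{\tanh c}c)$ at each endpoint. Since $R(F(x(z)))=1/(2c\cosh z)$, direct integration gives
$$\int_{-1}^1R(F)=\frac1{\sinh c},\qquad \operatorname{Var}X=\coth^2c-\frac{\coth c}c.$$

Take the scores $S_r$ from (b), transferred to $[-1,1]$. For an unbiased $\varepsilon$-LDP output $Y$ of finite variance, Cauchy–Schwarz and Theorem 1 give
$$\mathbb E[XS_r]^2=\mathbb E[YS_r]^2\le\operatorname{Var}(Y)\,\mathcal I(S_r)=\operatorname{Var}Y.$$
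By (16), $\operatorname{Var}Y\ge1/\sinh^2c$. Therefore
$$\sup_x\operatorname{Var}(Y\mid x)\ge\operatorname{Var}Y-\operatorname{Var}X\ge\frac{\coth c}c-1.$$

**(c), attainment.** On input $x=x(z)$, draw $U$ uniformly from $[-c,c]$. Let $B\in\{\pm1\}$ be binary randomized response applied to $\operatorname{sign}(z-U)$, so that $\mathbb E[B\mid U]=c\operatorname{sign}(z-U)$. Report
$$Y=\frac{\sinh U+B\cosh U}{\sinh c}.$$
This is $\varepsilon$-LDP because $U$ is independent of the input. Integration gives $\mathbb E[B\cosh U]=\sinh z$ and $\mathbb E[B\sinh2U]=\sinh^2z-\sinh^2c$. Hence $\mathbb E[Y\mid x]=x$ and
$$\mathbb E[Y^2\mid x]=\frac{\mathbb E\cosh2U+\mathbb E[B\sinh2U]}{\sinh^2c}=\frac{\coth c}c+x^2-1.$$
The variance equals $\coth(c)/c-1$ at every input. ∎
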